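# Beyond Tuza's bound in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let τ and ν be the triangle covering and triangle packing numbers. Kahn and Park, and independently Bennett, Cushman and Dudek, proved that $G_{n,p}$ satisfies τ ≤ 2ν with high probability for every p. We replace 2 by 5/3 for every p. We also obtain the optimal constant 3/2 whenever $np^2$ lies outside a fixed bounded interval. For the latter we show that, when $np^2$ is a large constant d, a maximum triangle packing misses only an $e^{-d}+d^{O(1)}e^{-2d}$ fraction of the edges. The best previous bound was of order $d^{-1/2}$.

## 1. Introduction

For a graph G, let ν(G) be the maximum number of edge-disjoint triangles, and let τ(G) be the minimum number of edges meeting all triangles. Tuza conjectured that τ ≤ 2ν. The best general constant we know of is 8/3 [1]. For $G=G_{n,p}$ put
$$m=\binom n2p,\qquad d=(n-2)p^2 .$$

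**Previous results.** Following Bennett, Dudek and Zerbib [5], Kahn and Park [14] and Bennett, Cushman and Dudek [4] proved that τ ≤ 2ν with high probability (w.h.p.) for every p = p(n). We use two further results of [14], both holding w.h.p.:
$$\tau\sim\nu\ \text{ if } d\le 1/2,\qquad \nu\sim m/3\ \text{ if } d\to\infty. \tag{1}$$
Always τ(G) ≤ e(G)/2, and τ ∼ m/2 w.h.p. when d → ∞ [11]. So no constant below 3/2 is possible.

The difficult case is constant d. The packing of [14] misses a $(2d+1)^{-1/2}$ fraction of the edges. That of [4] misses about $0.637\,d^{-1/2}$ for large d. At d = 6, the best combination of the bounds in these papers gives a ratio of about 1.93.

**New results.**

**Theorem 1.** For every p = p(n), w.h.p. $\tau(G_{n,p})\le\frac53\,\nu(G_{n,p})$.

**Theorem 2.** There is an absolute constant $d_0$ such that, whenever $d\ge d_0$, w.h.p.
$$\tau(G_{n,p})\le\left(\tfrac32+o(1)\right)\nu(G_{n,p}).$$
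If also d = O(1), then w.h.p. $\tau<\frac32\nu$.

**Theorem 3.** There are absolute constants $C,d_0$ such that, for fixed $d\ge d_0$, w.h.p.
$$1-e^{-d}-d^Ce^{-2d}\ \le\ \frac{3\nu(G_{n,p})}{m}\ \le\ 1-e^{-d}+o(1).$$

The upper bound in Theorem 3 just counts the edges that lie in no triangle. By (1) and Theorem 2, the optimal constant 3/2 holds outside the interval $1/2<d<d_0$. We do not prove it inside that interval, and we do not compute $d_0$.

Section 3 proves Theorem 1. Section 4 contains the main tool: locally defined fractional packings with weights at most 1/17 can be rounded with loss o(m). Nibble arguments need the weights to tend to zero for such a conclusion. Section 5 deduces Theorems 2 and 3.

## 2. Conventions

"Fixed d" means that d(n) converges to a positive constant, also called d. By passing to subsequences, we may always assume that d(n) has a limit in [0,∞].

For fixed d, the triangle structure within a bounded distance of a random edge converges to the *Poisson triangle-tree* [14, Section 3]. In this tree each edge independently gives birth to Po(d) triangles, each with a new vertex. The convergence persists when independent labels are added.

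Changing one edge changes ν and τ by at most 1. By McDiarmid's inequality, both are w.h.p. within o(m) of their means, so it suffices to bound the means.

We write H for entropy and $D(\cdot\|\cdot)$ for relative entropy. Logarithms are natural.

## 3. The constant 5/3

### 3.1 Packing by vertex elimination

By the Karp–Sipser theorem [15], in the form given in [7], a maximum matching of $G_{n,c/n}$ misses (ω(c)+o(1))n vertices, where
$$\omega(c)=\max_{s\ge0}\left\{(1+s)e^{-s}+\exp(-ce^{-s})-1\right\}.$$
The maximum is attained at the least root of $s=c\exp(-ce^{-s})$. The formula shows that ω is convex, nonincreasing and Lipschitz. Put φ = 1 − ω.

Maximum matchings in bounded-degree graphs can be approximated arbitrarily well by randomized rules of bounded radius [9, 20]. After discarding vertices of large degree, such a rule therefore covers the root of the Po(c) Galton–Watson tree with probability arbitrarily close to φ(c).

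**Proposition 4.** There is a nonincreasing function U : (0,∞) → [0,1] satisfying
$$(cU(c))'=h(c)\,(2-U(c)),\qquad h=\frac{\omega}{3-2\omega}, \tag{2}$$
such that for fixed d, w.h.p. ν ≥ (1 − U(d) − o(1))m/3.

*Proof.* Give the vertices independent uniform labels in [L]. Initially an edge is *alive* if its ends have different labels. Perform rounds j = L, L−1, …, 3.

In round j, form an auxiliary graph whose vertices are the alive edges zx such that z has label j and x has a smaller label. Join zx to zy when xy is an alive edge. Apply a local matching rule to this graph, using fresh randomness. Each matched pair zx, zy proposes the triangle zxy to the edge xy. Every edge that receives proposals accepts one of them and dies. The accepted triangles from all rounds are edge-disjoint.

We analyse this on the tree. Consider an edge whose labels are distinct and at most j. Whether it is alive before round j depends only on its branches through triangles with apex label greater than j. So within a component formed by triangles with all labels at most j, these events are independent. Inductively, they have a common probability $\rho_j$, with $\rho_L=1$.

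The auxiliary graph is therefore a Poisson Galton–Watson tree of mean $c_j=d\rho_j^2(j-2)/L$. Let $\varphi_j\approx\varphi(c_j)$ be the probability that its root is matched. Then a given edge of the auxiliary graph is matched with probability $\varphi_j/c_j$.

An alive edge with both labels below j lies in $\mathrm{Po}(d\rho_j^2/L)$ eligible triangles, and these have independent branches. Hence
$$\rho_{j-1}=\rho_j\exp\left(-\varphi_j/(j-2)\right).$$
The expected number of triangles accepted in round j is
$$\left(\frac{(j-1)(j-2)}{L^2}(\rho_j-\rho_{j-1})+o(1)\right)m .$$

Let the matching errors tend to 0 and let L → ∞. On compact subsets of (0,1], the recursion converges to the solution of
$$t\rho'=\rho\,\varphi(d\,t\rho^2),\qquad\rho(1)=1.$$
Thus $\nu/m\ge\int_0^1t\rho\varphi\,\mathrm dt-o(1)$ w.h.p.

Put $c=d\,t\rho^2$ and $y=t^2\rho$. Then
$$y'=(2+\varphi)t\rho,\qquad \frac{\mathrm d\log y}{\mathrm d\log c}=\frac{3-\omega}{3-2\omega}.$$
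So y = Y(c)/Y(d), where Y > 0 solves $Y'/Y=(3-\omega)/(c(3-2\omega))$. The uncovered fraction is
$$U(d):=1-3\int_0^1t\rho\varphi\,\mathrm dt=\frac1{Y(d)}\int_0^d\frac{2\omega}{3-\omega}\,\mathrm dY .$$
This is a running average of a nonincreasing function with values in [0,1], so U is also such a function. Differentiating gives (2). ∎

### 3.2 A cover

We refine the bipartition cover of [14] by deleting some crossing edges. Put
$$\mu=de^{-d/2},\qquad b=e^{-d/2}+\frac\mu2(1-e^{-2\mu}),\qquad g(d)=b-1+(1+\mu)e^{-\mu}-\frac{db^3}6 .$$

**Proposition 5.** For fixed d and any constant d′ ≥ d, w.h.p. τ ≤ (1 − g(d′) + o(1))m/2.

*Proof.* Restricting a cover to a random subgraph shows that Eτ/m is nondecreasing in p. So we may take d′ = d.

Split the vertices at random into two parts. A triangle is *mixed* if it meets both parts. An internal edge is *private* if it lies in exactly one mixed triangle. Proceed as follows.

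1. Delete each crossing edge that lies in at least two triangles whose internal edge is private.
2. Call an internal edge a *candidate* if it lies in no mixed triangle, or if it is private and its mixed triangle has lost an edge. Delete all other internal edges.
3. Delete one edge from each triangle formed by three candidates.

The remaining graph is triangle-free.

On the tree, a crossing edge lies in Po(μ) triangles with a private internal edge. So it survives with probability $(1+\mu)e^{-\mu}$. An internal edge lies in Po(d/2) mixed triangles, so it is a candidate with probability b.

The expected number of unmixed triangles is (d/6 + o(1))m/2. The three edges of such a triangle are candidates independently, because candidacy depends only on branches through mixed triangles. Hence at least (1 + g(d) − o(1))m/2 edges survive in expectation. ∎

### 3.3 Proof of Theorem 1

By (1), we may assume that d ≥ 1/2 is fixed. By Propositions 4 and 5 and the bound τ ≤ e(G)/2, it suffices to show that
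$$U(d)<0.1\qquad\text{or}\qquad U(d)<0.1+0.9\,g(d')\ \text{ for some } d'\ge d. \tag{3}$$

The function h is convex and nonincreasing, and U is nonincreasing. Integrating (2) over [a,c] therefore gives
$$cU(c)\le\frac{aU(a)+2R}{1+R/c}\qquad\text{whenever } R\ge\frac{(c-a)(h(a)+h(c))}2. \tag{4}$$

In the table below, the second and fourth columns come from the formulas for h and g. For c > 6 we use only h(c) ≤ h(6). The third column follows row by row from (4), rounding up.

| c | h(c) ≤ | cU(c) ≤ | g(c) ≥ |
|---|---|---|---|
| 0 | 1 | 0 | |
| 0.1 | .7688 | .0939 | |
| 0.25 | .5675 | .2102 | |
| 0.5 | .3870 | .3624 | |
| 0.7 | .3018 | .4554 | .697 |
| 0.9 | .2421 | .5321 | .633 |
| 1.2 | .1793 | .6256 | .549 |
| 1.5 | .1351 | .6980 | .480 |
| 1.9 | .0928 | .7707 | .4065 |
| 2.3 | .0619 | .8216 | .349 |
| 2.8 | .0332 | .8619 | .292 |
| 3.4 | .0153 | .8873 | .237 |
| 4 | .0076 | .8995 | .190 |
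| 4.7 | .0035 | .9066 | .143 |
| 5.4 | .0017 | .9100 | .105 |
| 6 | .0009 | .9115 | .078 |
| 6.6 | .0009 | .9126 | .0579 |
| 7.1 | .0009 | .9135 | .0443 |
| 7.6 | .0009 | .9144 | .0338 |
| 8.2 | .0009 | .9155 | .0242 |
| 9.2 | .0009 | .9173 | .0138 |

For any two consecutive rows a < c with a ≥ 0.5, the table gives U(a) < 0.1 + 0.9g(c). Since U is nonincreasing, (3) holds for all d ∈ [a,c]. The last row gives U(9.2) < 0.1, which covers d ≥ 9.2. ∎

## 4. A rounding theorem

### 4.1 Statement and plan

Fix d > 0 and L ≥ 3. From now on m is a multiple of L with $m\sim\sqrt d\,n^{3/2}/2$. Put
$$N=\binom n2,\qquad m'=m/L,\qquad\lambda=2d/L^2.$$
Let $G=(e_1,\dots,e_m)$ consist of independent uniform pairs from [n]. Each index has a fixed *label* in [L], and each label is used m′ times. This multigraph can be coupled with $G_{n,p}$ so that they differ in o(m) edges in expectation. So it suffices to bound Eν(G).

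A *triangle* will now always have three different labels. The *degree* of an edge is the number of triangles containing it. Three independent uniform pairs form a triangle with probability asymptotic to $2d/m^2$. The local limit is thus the tree $\mathbb T$ in which each edge gives birth to Po(λ) triangles for each pair of other labels.

Fix Δ. For e ∈ T, define *messages* $a_i(e,T)$ recursively.

- $a_0(e,T)$ is the label of e.
- $a_{i+1}(e,T)$ consists of $a_i(e,T)$ and the multiset of the pairs $\{a_i(f,T'),a_i(f',T')\}$ over all triangles $T'=\{e,f,f'\}\ne T$. The multiset is replaced by a symbol ∗ if it has more than Δ members.

Let $c_i(T)$ be the triple of messages $a_i(e,T)$, e ∈ T. It takes finitely many values. These definitions make sense in any labelled 3-uniform hypergraph whose triples have three different labels.

A *local fractional packing* is a nonnegative function x(T) of $c_r(T)$, for some r and Δ, such that $\sum_{T\ni e}x(T)\le1$ in every such hypergraph. Its *density* is
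$$\xi=\tfrac13\,\mathbb E\sum_{T\ni e}x(T),$$
where e is the root of $\mathbb T$, with a uniform label.

**Theorem 6.** If a local fractional packing of density ξ takes values in [0,1/17] ∪ {1}, then Eν(G) ≥ (ξ − o(1))m.

Fix a small ζ > 0. Put $y_T=(1-\zeta)x(T)$ if x(T) < 1, and $y_T=0$ otherwise. For a packing M contained in $\{T:y_T>0\}$, define
$$p_e(M)=\begin{cases}y_T&\text{if } e\in T\in M,\\ 1-\sum_{T\ni e}y_T&\text{if } e\text{ is uncovered},\end{cases}\qquad p_T(M)=\begin{cases}y_T&\text{if } T\in M,\\1-y_T&\text{if } T\notin M,\end{cases}$$
and
$$w(G,M)=\frac{\prod_ep_e(M)}{\prod_Tp_T(M)^2},\qquad Z(G)=\sum_Mw(G,M).$$
All the numbers $p_e,p_T$ are bounded away from zero.

We will define *C-tame* graphs and prove the following two bounds.

**Proposition 7.** For every C, $\ \mathbb E[Z^2\mathbf 1_{C\text{-tame}}]\le e^{o(m)}$.

**Proposition 8.** For every ε > 0 there is C such that, for large n,
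$$\mathbb E\left[Z\,\mathbf 1_{C\text{-tame}}\,\mathbf 1_{\nu\ge((1-\zeta)\xi-\varepsilon)m}\right]\ge e^{-\varepsilon m}.$$

*Proof of Theorem 6.* By Cauchy–Schwarz, ν ≥ ((1−ζ)ξ − ε)m with probability at least $e^{-2\varepsilon m-o(m)}$. McDiarmid's inequality gives $\Pr(\nu\ge\mathbb E\nu+tm)\le e^{-2t^2m}$. Hence
$$\mathbb E\nu/m\ge(1-\zeta)\xi-\varepsilon-\sqrt\varepsilon-o(1).$$
Now let ε, ζ → 0. ∎

Combining a second moment with concentration in this way is due to Frieze [12]. Weighted second moments appear in [2]. Our entropy calculations are modelled on those for sparse random graphs in [3, 6]. Kwan and Pham [17] prove related large deviation results for triangle counts at this density.

### 4.2 Cherries are Poisson in every colouring

A *cherry* on a pair xy is a two-edge path from x to y. Its two edges are its *legs*.

A partition of [n] divides the N pairs into *cells*, one for each unordered pair of classes, possibly equal. Let $N_\gamma$ be the size of cell γ. Let ϱ(α,β,γ) be the probability that independent uniform pairs from the cells α, β, γ form a triangle.

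Suppose each edge of a multigraph has a *type*. The *kind* of an edge is its type together with its cell. Let $m_a$ be the number of edges of kind a.

For a uniform pair in the cell γ, count the cherries on it with leg kinds {a,b}, for all kinds a, b of different types. Let $\eta_\gamma$ be the total variation distance between this vector and a vector of independent Poisson variables with means $m_am_b\varrho(a,b,\gamma)$. The partition is *η-good* if $\sum_\gamma N_\gamma\eta_\gamma\le\eta N$.

**Lemma 9.** For each C there is a family of multigraphs on [n], called *C-tame*, that is closed under taking subgraphs. For large n, it contains the multigraph of ⌈Cm⌉ independent uniform pairs with probability at least 1/2, and its members have the following properties.

**(a)** Vertex degrees are $O(\sqrt n)$ and codegrees are at most log n. Only O(n) edges have a parallel edge. Moreover,
$$\sum_e\deg(e)^2=O(m),\qquad\sum_{xy}\operatorname{codeg}(x,y)^j=O_j(n^2).$$
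In an equipartition with boundedly many classes, each cell γ contains $O(N_\gamma/\sqrt n)$ edges, with a constant independent of the number of classes.

**(b)** For all k and η there is K such that, for every assignment of at most k types and every S ⊆ [n], there is an η-good equipartition with at most K classes. All but an η-fraction of its classes lie inside S or inside its complement.

*Proof.* Chernoff's and Markov's inequalities give (a) with probability at least 3/4, for suitable constants. For (b), by a diagonal argument, it suffices to treat fixed k and η.

We may embed the underlying simple graph in $G_{n,p'}$ with $p'=\Theta(n^{-1/2})$. We use the counting theorem of Conlon, Gowers, Samotij and Schacht [8, Theorem 1.6(ii)]:

> Let F be strictly 2-balanced and let δ > 0. There is ε > 0 such that, if $p'\gg n^{-1/m_2(F)}$, then w.h.p. the following holds in $G_{n,p'}$. Every subgraph obtained from F by replacing vertices by disjoint sets of equal linear size, and edges by (ε,p′)-regular pairs of equal density at least δp′, contains 1 ± δ times the number of canonical copies of F predicted by that density.

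Unequal densities reduce to equal ones by random thinning. The theorem applies to every $K_{2,j}$, which is strictly balanced in the sense of [8] and has $m_2=2-1/j<2$.

By (a), deleting O(δm) edges changes the cherries on only O(δN) pairs. It changes the sum of the Poisson means by O(δ) on average over γ. In particular, we may discard parallel edges.

Start from an equipartition into $K_0$ classes, at most one of which meets both S and its complement. Refine it by the multicolour sparse regularity lemma (see [13]). Delete the edges that lie inside a class, in an irregular pair, or in a pair where their type has density below δp′. For large $K_0$ and small ε, this deletes O(δm) edges. The diagonal cells contain $O(N/K_0)$ pairs and may be ignored.

The j-th factorial moments of the cherry vector count copies of $K_{2,j}$ with prescribed kinds. When the j middle vertices lie in distinct classes, the counting theorem gives the Poisson value up to a factor 1 ± δ.

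It remains to bound the terms with a repeated class. By (a) and Cauchy–Schwarz, the number of pairs with two common neighbours in one class is at most
$$\sum_{w,w'\text{ in one class}}\operatorname{codeg}(w,w')^2=O(n^2K_0^{-1/2}).$$
By Cauchy–Schwarz again, these terms contribute $O_j(K_0^{-1/4})$ on average over γ. Their Poisson counterparts contribute $O_j(1/K_0)$.

Thus, for any fixed J, the factorial moments of orders at most 2J can be made arbitrarily close to their Poisson values. Here the errors are summed over all kinds and averaged over γ.

Finally, express the probability of each pattern of at most J cherries by inclusion–exclusion, truncated after J terms. The total Poisson mean κ is O(1), independently of the partition. By Bonferroni's inequalities, the total truncation error is at most $e^\kappa\kappa^J/J!$ plus the moment errors. Choose J large, then δ small and $K_0$ large. This proves (b). ∎

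### 4.3 Counting coloured graphs

Consider a finite set of *colours*, each of which specifies a triple of labels. Let χ colour the triangles of a graph $(e_i)_{i\in I}$, I ⊆ [m], consistently with their labels. The *star* $s_e$ of an edge e is the vector that counts the triangles of each colour on e.

Given a vertex partition, the *site* α(e) of an edge is its label together with its cell. The site π(T) of a triangle is the triple of sites of its edges.

Let $m_\alpha$ be the number of edges of site α. Let $q_\alpha$ be the empirical distribution of their stars, and let $\mu_\alpha$ be its mean vector. If there are t triangles and T is a uniform one, put
$$A(\chi)=t\,H(\chi(T)\mid\pi(T)),\qquad B(\chi)=\sum_\alpha m_\alpha D\left(q_\alpha\,\|\,\mathrm{Po}(\mu_\alpha)\right).$$
Here $\mathrm{Po}(\mu_\alpha)$ has independent coordinates. Writing $s!=\prod_cs(c)!$, we have
$$-B=\sum_\alpha m_\alpha H(q_\alpha)-\sum_e\log s_e!+\sum_{\alpha,c}m_\alpha\mu_\alpha(c)\log\mu_\alpha(c)-3t. \tag{5}$$

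**Lemma 10.** Fix C, the colour set, an integer D and ε > 0. There is η > 0 such that, for every fixed K, all large n and every I,
$$\sum e^{B-A}\le N^{|I|}e^{\varepsilon m}.$$
The sum is over simple C-tame graphs indexed by I with edge degrees at most D, their colourings, and the equipartitions with at most K classes that are η-good for the types (label, star).

*Proof.* There are $e^{o(m)}$ choices for the partition. Fix it, and fix the cell γ(i) of each index i. Summed over all these cell assignments, $\prod_iN_{\gamma(i)}$ equals $N^{|I|}$.

Next fix the distributions $q_\alpha$, and the empirical distributions P(c | π) of colour given site. Put P(c | π) = 0 if the site π does not occur. There are polynomially many choices. Then fix the star of each index, in at most $\exp\sum_\alpha m_\alpha H(q_\alpha)$ ways.

Give index i exactly $s_i(c)$ distinguishable *slots* of colour c. A *realization* is a coloured graph with the fixed data, together with a colour-preserving bijection between the triangles and the slots of each edge. Each coloured graph has $\prod_is_i!$ realizations.

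Fix δ > 0. Give a triangle of colour c and site π the weight
$$f(c,\pi)=\frac{P(c\mid\pi)}{\prod_{\alpha\in\pi}(\mu_\alpha(c)+\delta)}\le\delta^{-3}.$$
Since μ log(1+δ/μ) ≤ δ, every realization has product weight at least
$$\exp\Big(-A-\sum_{\alpha,c}m_\alpha\mu_\alpha(c)\log\mu_\alpha(c)-O(\delta m)\Big). \tag{6}$$

We bound the total weight by placing the edges in increasing order of label. Let i have label ℓ. A slot of i is *backward* if ℓ is the largest label of its colour, and *forward* otherwise. Let $b_i$ be the number of backward slots of i. An *option* for i consists of:

- a pair xy in its cell;
- a bijection from the backward slots of i to the cherries on xy whose legs have distinct labels below ℓ;
- for each backward slot, a slot of the same colour on each leg of its cherry.

The weight of an option is the product of the weights of the triangles it forms.

*Weight of the options.* Suppose the lower labels have been placed in a way that extends to a realization. Write γ also for the site of i. Summing over π = (α,β,γ) with strictly increasing labels, set
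$$\kappa_\gamma=\sum_\pi\varrho(\pi)m_\alpha m_\beta,\qquad Q_\gamma(c)=\sum_\pi\varrho(\pi)\,m_\alpha\mu_\alpha(c)\,m_\beta\mu_\beta(c)\,f(c,\pi).$$
Under the Poisson law, the expected weight of the options at one pair is $e^{-\kappa_\gamma}\prod Q_\gamma(c)$, where the product is over the backward slots of i.

The weight at any one pair is bounded in terms of D and δ, and $\kappa_\gamma=O(1)$. So the total weight of the options for i is at most
$$W_i=N_\gamma\exp(-\kappa_\gamma+C_1\eta_\gamma)\prod(Q_\gamma(c)+\delta),$$
where $C_1$ does not depend on η or K.

The definition of f gives
$$\sum_{\gamma,c}m_\gamma\mu_\gamma(c)Q_\gamma(c)\le\sum_\gamma m_\gamma\kappa_\gamma.$$
Using log z ≤ z − 1, the identity $\sum b_i=t$, and Lemma 9(a), we obtain
$$\sum_i\log(W_i/N_{\gamma(i)})\le-t+O(\delta m)+O(C_1\eta m). \tag{7}$$

*Disjointness of the options.* We use Radhakrishnan's random-order argument [21], in the form developed in [18, 19]. A *solution* for label ℓ chooses one option for each index of that label, so that each forward slot whose colour has largest label ℓ is used exactly once.

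Order these indices by independent uniform times in [0,1]. For a given solution, let $F_i$ be the total weight of the options for i that avoid the slots used by earlier indices. Choosing options one at a time, with probability proportional to weight, shows that
$$\sum_{\text{solutions}}\frac{\text{weight}}{\prod_iF_i}\le1$$
for every order. By Jensen's inequality, this remains true when $F_i$ is replaced by $\exp\mathbb E\log F_i$.

Fix a solution. Call an option for i *exceptional* if it contains a leg slot that the solution gives to i, or two leg slots that the solution gives to the same index.

A given edge is a leg for $O(\sqrt n)$ pairs xy. Two given edges are both legs for O(log n) pairs. Only O(m) pairs of slots are given to a common index. So the exceptional options have total weight O(m log n) = o(N).

If i has time 1 − u, every other option is available with probability $u^{2b_i}$. Since $W_i=\Omega(N)$,
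$$\mathbb E\log F_i\le\int_0^1\log\left(W_iu^{2b_i}+o(N)\right)\mathrm du=\log W_i-2b_i+o(1).$$

Multiplying over the labels and using (7), the total weight of all realizations is at most
$$\prod_iN_{\gamma(i)}\cdot\exp\left(-3t+O(\delta m)+O(C_1\eta m)+o(m)\right).$$
Divide by (6) and by $\prod s_i!$, and multiply by the number of star assignments. By (5), the number of coloured graphs is at most
$$\prod_iN_{\gamma(i)}\cdot\exp\left(A-B+O(\delta m)+O(C_1\eta m)+o(m)\right).$$
Choose δ small, then η small, and sum over the fixed data. ∎

### 4.4 Proof of Proposition 7

The constant 1/17 enters only through the next lemma.

**Lemma 11.** Let $y=(y_0,\dots,y_k)$ be a probability vector with $y_i\le1/17$ for i ≥ 1. For any random pair (X,X′) in $\{0,\dots,k\}^2$,
$$D\left((X,X')\,\|\,y^{\otimes2}\right)\ge\frac23\sum_{i\ge1}D\left((\mathbf 1_{X=i},\mathbf 1_{X'=i})\,\|\,\mathrm{Ber}(y_i)^{\otimes2}\right).$$

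*Proof.* Let ψ(a,b) = a log(a/b) − a + b ≥ 0. For 0 < b ≤ 1/17, consider the function ψ(a,b) − 2ψ(1−a,1−b) of a ∈ [0,1].

It is convex on [0,1/3] and concave on [1/3,1]. It vanishes together with its derivative at a = b. Its value at a = 1 is log(1/b) − 3(1−b), which is positive because log 17 > 48/17. So the function is nonnegative, which means that
$$\psi(a,b)\ge\tfrac23D(\mathrm{Ber}(a)\,\|\,\mathrm{Ber}(b)).$$
Since $D(X\|y)=\sum_{i\ge0}\psi(\Pr(X=i),y_i)$, this proves the inequality for a single variable.

Apply that inequality to X, and to X′ conditioned on X, and use the chain rule. By convexity, conditioning only on $\mathbf 1_{X=i}$ does not increase the i-th term. ∎

Let G be C-tame, and let M, M′ be packings counted by Z. Colour each triangle by
$$\chi^*(T)=(c_r(T),\sigma(T)),\qquad\sigma(T)=(\mathbf 1_{T\in M},\mathbf 1_{T\in M'}).$$
Delete all edges that have degree above D or have a parallel edge. By Lemma 9(a), this removes O(m/D) edges and triangles.

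Let G° be the remaining graph, I its index set, and t its number of triangles. It inherits its colours and its weights $y_T$ from G. Below, $\varepsilon_D$ denotes quantities that tend to 0 as D → ∞, *uniformly over vertex partitions*.

We claim that, for every partition, with A and B computed in G°,
$$\log\left(w(G,M)\,w(G,M')\right)\le B(\chi^*)-A(\chi^*)+\varepsilon_Dm. \tag{8}$$

Suppose a colouring χ′ refines χ, and let $s_e$ be the χ-star of e. List the triangles on e in order of χ-colour, breaking ties at random. Let $S_e$ be the list of their χ′-colours.

The Poisson law for χ′ is obtained from that for χ by refining each colour independently. The chain rule therefore gives
$$B(\chi')-B(\chi)=3t\,H(\chi'(T)\mid\chi(T),\alpha(e))-|I|\,H(S_e\mid\alpha(e),s_e). \tag{9}$$
In the first term (e,T) is a uniform incidence. In the second, e is a uniform edge.

*Step 1: the messages.* We have $A(c_0)=0\le B(c_0)$. Take $\chi=c_i$ and $\chi'=c_{i+1}$. By subadditivity of entropy, (9) is at least 3t times the conditional mutual information of $c_{i+1}(T)$ and $s_e$, given $c_i(T)$ and α(e).

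The message $a_{i+1}(e,T)$ is part of $c_{i+1}(T)$. It is also determined by $s_e$, $c_i(T)$ and the label of e, unless e lost a triangle in the deletion. By Cauchy–Schwarz, this exception covers $O(m/\sqrt D)$ incidences. The message alphabet is fixed, so Fano's inequality gives
$$B(c_{i+1})-B(c_i)\ge3t\,H(a_{i+1}(e,T)\mid c_i(T),\alpha(e))-\varepsilon_Dm.$$

On the other hand, $c_{i+1}(T)$ consists of its three messages, and π(T) determines the sites of the edges of T. So
$$A(c_{i+1})-A(c_i)\le3t\,H(a_{i+1}(e,T)\mid c_i(T),\alpha(e)).$$
Summing over i gives $B(c_r)-A(c_r)\ge-\varepsilon_Dm$.

*Step 2: the packings.* Take $\chi=c_r$ and $\chi'=\chi^*$. Computing in G°, put
$$X_E=-\sum_e\log\left(p_e(M)p_e(M')\right),\qquad X_T=-\sum_T\log\left(p_T(M)p_T(M')\right).$$
Define $J_E$ and $J_T$ by
$$|I|\,H(S_e\mid\alpha(e),s_e)=X_E-J_E,\qquad 3t\,H(\sigma(T)\mid c_r(T),\alpha(e))=3X_T-J_T .$$

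Then $J_T$ is the sum, over incidences, of the relative entropy of σ(T) given $(c_r(T),\alpha(e))$ with respect to $\mathrm{Ber}(y_T)^{\otimes2}$. Similarly, $J_E$ is the sum, over edges, of the relative entropy of the pair of choices made by M and M′ at e, given $(\alpha(e),s_e)$, with respect to $p_e^{\otimes2}$.

Apply Lemma 11 conditionally on $(\alpha(e),s_e)$, and then use convexity to remove the conditioning on $s_e$. This gives $J_E\ge\frac23J_T$. Since π(T) determines the sites of the edges of T, we also have
$$A(\chi^*)-A(c_r)\le X_T-J_T/3 .$$
By (9), this step therefore increases B − A by at least
$$(3X_T-J_T)-(X_E-J_E)-(X_T-J_T/3)\ge2X_T-X_E.$$
The right side differs from the left side of (8) by O(m/D). This proves (8).

To finish, take η from Lemma 10. Choose an η-good partition for each coloured G° by Lemma 9(b).

There are $e^{\varepsilon_Dm}$ possible sets I. Each coloured G° arises from at most $N^{m-|I|}e^{\varepsilon_Dm}$ triples (G,M,M′): choose the deleted edges, and then choose σ on the deleted triangles. By (8) and Lemma 10,
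$$\mathbb E[Z^2\mathbf 1_{C\text{-tame}}]\le e^{(\varepsilon+\varepsilon_D)m}.$$
Let ε → 0 and D → ∞. ∎

### 4.5 Proof of Proposition 8

We construct many pairs (G,M) whose local statistics are those prescribed by y.

**Target statistics.** Let the root of $\mathbb T$ have label ℓ. Mark at most one triangle on the root, choosing T with probability $y_T$. Give each triangle on the root the colour $\chi=(c_r(T),\sigma)$, where σ ∈ {0,1} records the mark. Let $q_\ell$ be the law of the resulting star.

Write $p_s$ for the value of $p_e$ at a star s, and $p_\chi$ for the value of $p_T$ at a colour χ.

Let P(a) be the probability of the level-r message a, given its label. The three messages of a triangle in $\mathbb T$ are independent. So, for each of its three labels, the colour χ = ((a,a′,a″),σ) has mean multiplicity
$$\mu_\chi=\lambda P(a)P(a')P(a'')\,p_\chi .$$
Discard the colours with $\mu_\chi=0$. Note that $\sum_\chi\mu_\chi=\binom L3\lambda$.

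The pairs (a′,a″) of messages arriving at the root form a Poisson process with intensities λP(a′)P(a″). They determine the messages leaving the root. Hence, on the support of $q_\ell$,
$$q_\ell(s)=\frac{p_s}{s!}\,e^{-\binom{L-1}2\lambda}\prod_{T}\lambda P(a'_T)P(a''_T).$$
Put
$$\Phi=\sum_\ell\mathbb E_{q_\ell}\log p_s-2\sum_\chi\mu_\chi\log p_\chi .$$
Taking logarithms and expectations in the formula for $q_\ell$, and summing over ℓ, gives
$$\sum_\ell\left(H(q_\ell)-\mathbb E_{q_\ell}\log s!\right)+\sum_\chi\mu_\chi\left(\log(\lambda\mu_\chi^2)-3\right)=-\Phi. \tag{10}$$

Choose a large D. Modify $q_\ell$ by splitting each star with more than D triangles into one-triangle stars, and removing the excess mass from the empty star. The resulting law $q'_\ell$ has finite support and the same means. As D → ∞, its entropy and the expectations above converge to those of $q_\ell$.

Prescribe stars for the indices, with frequencies $q'_\ell$ up to rounding. This can be done in $\exp(m'\sum_\ell H(q'_\ell)-o(m))$ ways. Give the indices slots as in Lemma 10.

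**The construction.** Choose J much larger than D. Place the labels in increasing order. Divide each label into J batches, each containing a 1/J share of every prescribed star.

Within a batch, each index independently chooses a uniform option. Options are defined as in Lemma 10, with three changes:

- there is no restriction to a cell;
- only slots that are free at the start of the batch may be used;
- we exclude the o(N) pairs carrying a cherry one of whose legs has a parallel edge.

Two indices in one batch may choose the same slot. Every triangle of the final graph receives a colour when its last edge is placed.

Define $f_0=1$ and $f_{j+1}=f_j\exp(-1/(Jf_j))$. The inequalities $1-z\le e^{-z}\le1-z+z^2/2$ give
$$f_j\ge1-j/J,\qquad f_J\le\frac{1+\log J}{2J}. \tag{11}$$

We will show that in batch j = 0, …, J−1 of label ℓ, each index has
$$(1+o(1))\,N\,e^{-\binom{\ell-1}2\lambda}\prod_{\text{backward slots }\chi}\lambda\mu_\chi^2f_j^2 \tag{12}$$
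options. Abort the process if some index has fewer than half this number.

Each pair supports boundedly many options. So each placed edge equals any given pair with conditional probability at most $C_0/N$, for some $C_0=C_0(D,J)$. By rejection sampling, the placed edges are w.h.p. a subsequence of $\lceil2C_0m\rceil$ independent uniform pairs. Put $C=2C_0$. With probability at least 1/2 − o(1), all graphs arising in the process are then C-tame.

Call a multiset F of pairs *uniform* if every S ⊆ [n] contains $(|S|/n)^2|F|+o(m)$ of its members. We regard a slot as located at its edge, and maintain the following invariants.

- The placed edges of each label are uniform.
- The free forward slots of each colour and label are uniform.
- For a colour with largest label ℓ, a fraction $f_j+o(1)$ of its slots on each of its two lower labels is free before batch j of label ℓ.

Suppose the invariants hold and the current graph is tame. Apply Lemma 9(b) with arbitrarily small η, using types that record labels and numbers of free slots. By uniformity, the Poisson expectation of the number of options at a pair is asymptotically the same in every cell. This gives (12).

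Choosing the partition to respect a given set S also shows that a new edge falls inside S with probability $(|S|/n)^2+o(1)$.

Next let F be the set of free slots of one colour and one lower label, and let F′ ⊆ F be arbitrary. Apply the lemma with types that also record the number of slots in F′. The slots for the other leg are uniform. So a given backward slot of that colour selects a member of F′ with probability |F′|/|F| + o(1).

Apply this to the slots of F whose expected number of selections is above average. It follows that all but o(m) slots of F have expected number of selections $1/(Jf_j)+o(1)$.

A single index selects a given slot with probability $O(\sqrt n/N)$. Hence each of these slots remains free with probability $e^{-1/(Jf_j)}+o(1)$.

The choices within a batch are independent, and each affects boundedly many edges and slots. McDiarmid's inequality and a union bound over the $2^n=e^{o(m)}$ sets S show that the invariants persist w.h.p.

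There are boundedly many batches. So with probability at least 1/3 the process *succeeds*: it ends in a tame graph, with the invariants and (12) valid throughout.

**Counting outcomes.** The probability of a successful outcome is the reciprocal of the product of its option counts. By (11),
$$\prod_{j<J}f_j\ge J!/J^J\ge e^{-J}.$$
So each prescription of stars has at least
$$N^m\exp\Big(m'\sum_\chi\mu_\chi\left(\log(\lambda\mu_\chi^2)-3\right)-o(m)\Big) \tag{13}$$
successful outcomes.

**From outcomes to packings.** Below, ε′ denotes quantities that can be made arbitrarily small by choosing first D and then J large.

Call an edge *faulty* if its prescribed star is outside the support of $q_\ell$, or if one of its slots is not used exactly once. There are $O(f_Jm)$ unused slots. The number of excess uses is the same up to o(m). So there are at most ε′m faulty edges, and at most ε′m triangles contain one.

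At every other edge, the assigned messages obey the recursion that defines the true messages. If such an edge has degree above Δ+1, its outgoing messages are automatically correct. So errors propagate only through edges of degree at most Δ+1. By induction on the level, the assigned value of $c_r(T)$ is the true value for all but ε′m triangles.

Let M consist of the marked triangles that have the correct value of $c_r$ and no faulty edge. It is a packing counted by Z. It is edge-disjoint from the packing {T : x(T) = 1}. The prescribed frequencies give
$$\nu(G)\ge((1-\zeta)\xi-\varepsilon')m,\qquad\log w(G,M)\ge m'\Phi-\varepsilon'm. \tag{14}$$

Finally, we bound the number of prescriptions and outcomes that give one pair (G,M). The pair determines the assigned colours on all but ε′m of the O(m) triangles, which leaves $e^{\varepsilon'm}$ colourings.

A colouring determines the prescribed star of every edge whose slots are each used once. Such an edge has $s_e!$ possible slot assignments. The other edges number $O(f_Jm)$ and lie in $O(Df_Jm)$ triangles, so they contribute a factor $e^{\varepsilon'm}$. The multiplicity is therefore at most
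$$\exp\Big(m'\sum_\ell\mathbb E_{q_\ell}\log s!+\varepsilon'm\Big).$$

Combining this with the number of prescriptions, (13) and (10), we obtain at least $N^me^{-m'\Phi-\varepsilon'm}$ distinct pairs (G,M), with G tame, that satisfy (14). Their total weight is at least $N^me^{-2\varepsilon'm}$. This proves Proposition 8, and with it Theorem 6. ∎

## 5. Nearly perfect packings

Let d be large and put $L=\lceil e^d\rceil$. We construct a local fractional packing to which Theorem 6 applies.

Its density depends only on $\mathbb T$, so we may evaluate it on a simpler model with the same local limit. Let $\mathcal H$ have m vertices, with m′ of each label. Include each triple with three different labels independently with probability $2d/m^2$.

Call a vertex *low* if its degree is at most 58. Each low vertex of positive degree whose triples have distinct label sets nominates the triple with the lexicographically first label set. Let $M_0$ consist of the nominated triples that meet no other nominated triple.

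Let V′ be the set of vertices that are neither low nor covered by $M_0$. Let ν\* be the maximum size of a fractional matching of $\mathcal H[V']$ with all weights at most 1/17.

The next lemma uses duality and expansion, in the spirit of [10, 16].

**Lemma 12.** Let b be the number of vertices of degree at most 58 in $\mathcal H[V']$. Then w.h.p. 3ν\* ≥ |V′| − 2b.

*Proof.* Write $e_2(S)$ for the number of triples with at least two vertices in S. For large d, the following hold w.h.p.

**(i)** At most $m/(3d^3)$ vertices lie outside V′.

Their number is at most three times the number of low vertices, and the fraction of low vertices is $d^{O(1)}e^{-d}$.

**(ii)** Every S with $|S|\le m/d^3$ has $e_2(S)\le2|S|$.

For |S| = s, the mean of $e_2(S)$ is at most $ds^2/m$. The failure probability is therefore at most
$$\sum_{1\le s\le m/d^3}\left(\frac{em}s\right)^s\left(\frac{eds}{2m}\right)^{2s}=o(1).$$

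**(iii)** If X and R are disjoint, $|X|\ge m/(3d^3)$ and |R| ≤ 3|X|, then more than 17|X| triples meet X and avoid R.

Here |R| ≤ 3m/4, so the expected number of such triples is at least d|X|/60. The failure probability is $e^{-\Omega(d|X|)}$. For each value of |X| there are only $e^{O(|X|\log d)}$ choices of X and R.

Now take an optimal fractional matching x. Let $z_v\ge0$ be optimal dual variables for the vertex constraints, and write $z(T)=\sum_{v\in T}z_v$. Complementary slackness gives three facts:

- v is saturated if $z_v>0$;
- z(T) ≤ 1 if $x_T>0$;
- $x_T=1/17$ if z(T) < 1.

Put $X=\{v\in V':z_v<1/3\}$ and $P=\{v\in V':z_v>1/3\}$. All unsaturated vertices lie in X, so 3ν\* ≥ |V′| − |X|.

Every triple of positive weight that meets P also meets X. Hence
$$|P|=\sum_Tx_T|T\cap P|\le2\sum_Tx_T|T\cap X|\le2|X|.$$

Every triple of $\mathcal H[V']$ that meets X and avoids P has weight 1/17. So each vertex of X lies in at most 17 such triples.

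Let R consist of P and the vertices outside V′. Then (i) and (iii) force $|X|<m/(3d^3)$. By (ii),
$$\sum_{v\in X}\deg_{\mathcal H[V']}(v)\le17|X|+2e_2(X\cup P)\le29|X|.$$
So at least half of the vertices of X have degree at most 58 in $\mathcal H[V']$. Thus |X| ≤ 2b. ∎

### Proof of Theorem 3

The upper bound holds because w.h.p. $(e^{-d}+o(1))m$ edges lie in no triangle.

For the lower bound, let a be the number of low vertices not covered by $M_0$. By Lemma 12, w.h.p.
$$3(|M_0|+\nu^*)\ge m-a-2b.$$

We estimate a and b on $\mathbb T$, viewed as a hypergraph. The degree of the root is Poisson with mean d(1 − O(1/L)). So the root is isolated with probability $e^{-d}+O(de^{-2d})$. The probability that it is low and has two triples with the same label set is at most $d^{O(1)}e^{-d}/L^2$.

Call a triple at the root *spoiled* if its branch contains a low vertex, other than the root, within distance 2 of the root. Triples are spoiled independently, each with probability at most $d^{O(1)}e^{-d}$. So the numbers of spoiled and unspoiled triples at the root are independent Poisson variables.

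Apart from the two cases above, a root counted by a or b has at most 58 unspoiled triples and at least one spoiled triple. This event has probability at most $d^{O(1)}e^{-2d}$. Consequently,
$$3\,\mathbb E(|M_0|+\nu^*)\ge\left(1-e^{-d}-d^{O(1)}e^{-2d}-o(1)\right)m. \tag{15}$$

It remains to approximate this value by a local fractional packing. Fix ε > 0. Discard all triples that contain a vertex of degree above Δ, and compute $M_0$ and V′ in what remains. Both are defined by rules of bounded radius. So for large Δ this changes $\mathbb E(|M_0|+\nu^*)$ by at most εm.

Give weight 1 to the triples of $M_0$. For the triples inside V′, consider the concave function
$$F(x)=\sum_Tx_T-\frac1{2\varepsilon}\sum_v(x(v)-1)_+^2,\qquad x(v)=\sum_{T\ni v}x_T,$$
on the box $0\le x_T\le1/17$. Its maximum is at least ν\*, and its gradient is (3Δ/ε)-Lipschitz.

Run projected gradient ascent from 0 with step size ε/(3Δ). By the standard convergence bound, after k steps F is within $O(\Delta^2m/(\varepsilon k))$ of its maximum. Fix k so that this error is at most εm.

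Finally, divide each $x_T$ by $\max(1,\max_{v\in T}x(v))$. The result is a fractional matching, and the loss is at most
$$\sum_v(x(v)-1)_+\le\frac1{2\varepsilon}\sum_v(x(v)-1)_+^2+\frac{\varepsilon m}2 .$$
So its size is at least ν\* − 2εm.

The whole procedure consists of boundedly many rounds of deterministic message passing that use only labels. Its output at T is therefore a function of $c_r(T)$ for some r. It is feasible on every labelled hypergraph, and it takes values in [0,1/17] ∪ {1}.

By (15) and local convergence, its density satisfies
$$3\xi\ge1-e^{-d}-d^{O(1)}e^{-2d}-9\varepsilon .$$
Take $\varepsilon=e^{-2d}$, and apply Theorem 6 and concentration. ∎

### Proof of Theorem 2

If d → ∞, use (1) and τ ≤ e(G)/2.

Now let d be fixed and large. The definition of g shows that $g(d)\sim e^{-d/2}$ as d → ∞. Hence $g(d)>e^{-d}+d^Ce^{-2d}$ for $d\ge d_0$, after increasing $d_0$ if necessary. By Proposition 5 and Theorem 3, w.h.p.
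$$\tau\le(1-g(d)+o(1))\frac m2<\left(1-e^{-d}-d^Ce^{-2d}\right)\frac m2\le\frac32\,\nu .\qquad∎$$
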